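\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title{Free Sets for Finite Families of Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{question}[Thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\fr}{\mathfrak{fr}}
\newcommand{\no}{\mathfrak{no}}
\newcommand{\kur}{\operatorname{kur}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\begin{abstract}
For a finite family $\F$ of finite sets, let $\fr(\F)$ be the least $n$ such that every finite-valued set mapping on $\aleph_n$ leaves some copy of $\F$ free. Avil\'es and Pi\~na bounded $\fr$ from below by a finitary index $\no$ and asked whether the two are equal, at least under GCH. We prove in ZFC:

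\textbf{Main Theorem} (cf. Theorems \ref{one}, \ref{pairs} and \ref{lattices}):
\begin{enumerate}
\item $\fr(\F)\le 1$ if and only if $\no(\F)\le 1$, if and only if $\F$ contains no cycle.
\item Whenever $2\le m\le n$, there is a family $\F$ with $\no(\F)=m$ and $\fr(\F)=n$.
\item A finite lattice has Kuratowski index at most two if and only if it is dismantlable, but finite lattices of breadth two have arbitrarily large Kuratowski index.
\end{enumerate}

This determines all pairs of values of the two indices and settles the problems of Avil\'es and Pi\~na that remained open.
\end{abstract}

\maketitle

This paper concerns the cardinal at which a prescribed finite pattern of free sets becomes unavoidable. Let $\F$ be a family of subsets of a finite set $X$, and let $S$ assign a finite subset of $\kappa$ to each finite subset of $\kappa$. We look for a copy of $X$ inside $\kappa$ such that, for each $A\in\F$, the set $S(A)$ misses $X\setminus A$. When $\F$ is the power set of an $(n+1)$-element set, Kuratowski's theorem \cite{Ku} says that the least $\kappa$ for which this can always be done is $\aleph_n$. We identify the families for which $\aleph_1$ suffices. We then show that for the remaining families the natural finitary estimate of $\kappa$ can be wrong by any number of alephs.

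Section~\ref{defs} contains the definitions. Section~\ref{comb} develops two tools, one for finding free copies and one for excluding them, and Section~\ref{main} applies them. First we review the history of the problem.

The classical case is the family $[X]^r$ of all $r$-element subsets of $X$. Here $\aleph_r$ suffices when $r\le3$, by theorems of L\'az\'ar, Hajnal--M\'at\'e and Hajnal. Under GCH it suffices for every $r$ (see \cite[\S\S44--46]{EHMR}). Komj\'ath and Shelah \cite{KS} showed that it consistently fails for $r=4$ and large $X$, and Mohsenipour and Shelah \cite{MS} lowered the asymptotic bound on the size of $X$.

Other families arose in applications. Avil\'es and Marciszewski \cite{AM} needed the intervals of a finite chain in their study of extension operators. Avil\'es and Pi\~na \cite{AP} then defined $\fr(\F)$ in general and proved that $\no(\F)\le\fr(\F)$, where $\no$ is computed by a finite recursion. They obtained equality for families on at most four points. They also proved $\fr(\F)\le1$ for families generated by two linear orders and for one further special class, and left open a family on six points (their Problem~2). Their main question (Problem~3.6, equivalently Problem~3) is whether $\fr=\no$ always holds. In view of \cite{KS}, a note added in proof to \cite{AP} poses this question under GCH. We show that equality holds whenever $\no(\F)\le1$ and that it fails at every higher value. The failure is a theorem of ZFC, so GCH does not help.

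Gillibert and Wehrung \cite{GW} reached the same kind of question from lifting problems in universal algebra; see the survey \cite{We}. They introduced the Kuratowski index of a finite poset and proved that, for a lattice, it lies between the breadth and the order-dimension. These bounds do not decide whether a given lattice of breadth two and dimension three has index two. We characterize index at most two for all finite posets, and we show that no function of the breadth bounds the index.

\section{Free Copies and Nested Orders}\label{defs}

Throughout, $\F$ is a family of subsets of a finite set $X$, and $\lambda$ is an infinite cardinal, possibly singular. A \emph{pointed set} is a pair $(A,y)$ with $A\subseteq X$ and $y\in X\setminus A$.

\begin{Def}
Let $S:[\kappa]^{<\omega}\to[\kappa]^{<\lambda}$. A map $u:X\to\kappa$ \emph{respects} the pointed set $(A,y)$ if $u(y)\notin S(u[A])$. We write $\kappa\to_\lambda\F$ if for every such $S$ there is an injective $u$ which respects all $(A,y)$ with $A\in\F$. The least $n$ with $\aleph_n\to_{\aleph_0}\F$ is denoted $\fr(\F)$.
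\end{Def}

Replacing $S(A)$ by $\bigcup_{B\subseteq A}S(B)$, we may always assume that $S$ is monotone.

\begin{Def}\label{nodef}
For $Y\subseteq X$, the \emph{trace} of $A$ on $Y$ is $A\cap Y$, and $\F|Y$ is the family of traces of members of $\F$. The \emph{link} of $a\in Y$ in $Y$ is the family
\[\{(A\cap Y)\setminus\{a\}: a\in A\in\F\}.\]
We put $\no(\F)=0$ if $\F$ is a chain under inclusion. For $m\ge1$, we declare that $\no(\F)\le m$ if every nonempty $Y\subseteq X$ has a point whose link $\mathcal L$ in $Y$ satisfies $\no(\mathcal L)\le m-1$.
\end{Def}

The definition in \cite{AP} uses systems of nested linear orders. It agrees with Definition~\ref{nodef} by \cite[Lemmas 3.10 and 3.11]{AP}. Points that lie in no member of $\F$ affect neither index, and $\no(\F|Y)\le\no(\F)$ for all $Y$.

\begin{Fact}[{\cite[3.5, 3.11, 3.12, 4.2]{AP}}]\label{apfact}
For every $\F$ we have $\no(\F)\le\fr(\F)$. If $\F$ is a chain, both indices are $0$. If $\F$ is the power set of an $(m+1)$-element set, both are $m$.
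\end{Fact}

\begin{Def}
A \emph{cycle} in $\F$ is a set $C$ of distinct points $x_1,\dots,x_k$, with $k\ge3$, such that $\{x_1,x_2\},\dots,\{x_{k-1},x_k\},\{x_k,x_1\}$ all belong to $\F|C$.
\end{Def}

We use the following observation repeatedly.
\begin{itemize}
\item[$(*)$] Each point of a cycle $C$ lies in two members of $\F$ whose traces on $C$ are incomparable.
\end{itemize}

Families without cycles are known in combinatorial optimization as \emph{totally balanced}. The next fact is the standard theorem that totally balanced matrices have $\Gamma$-free orderings, with the order of the points reversed.

\begin{Fact}[{\cite{AF,HKS,Lu}}]\label{gamma}
If $\F$ has no cycle, then there are a linear order $<$ on $X$ and an enumeration $A_1,\dots,A_t$ of $\F$ such that:
\begin{itemize}
\item[$(\Gamma)$] if $i\le j$ and $x\in A_i\cap A_j$, then every element of $A_i$ below $x$ belongs to $A_j$.
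\end{itemize}
\end{Fact}

\begin{Lem}\label{noone}
$\no(\F)\le1$ if and only if $\F$ has no cycle.
\end{Lem}
\begin{proof}
If $C$ is a cycle, then by $(*)$ no point has a chain as its link in $C$; this is \cite[Lemma 5.2]{AP}. If there is no cycle, then by $(\Gamma)$ the link in $Y$ of the largest point of $Y$ is a chain.
\end{proof}

\section{Large Sets and Levels}\label{comb}

The first three lemmas let us duplicate a configuration in $\lambda^+$ over an initial segment. Duplication of this kind is familiar from Shelah's treatment of Vaught's two-cardinal theorem \cite{Sh}, and it underlies the $\Delta$-system argument in \cite[Theorem 6.1]{AP}. We need a form in which the two copies may be interleaved.

\begin{Not}
Let $\mu=\lambda^+$, and let $X$ be a finite linearly ordered set. If $E\subseteq\mu^X$ and $r\in\mu^R$ for some $R\subseteq X$, put
\[E_r=\{v\in\mu^{X\setminus R}: r\cup v\in E\}.\]
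When $R=\{\min X\}$ and $r(\min X)=\xi$, we write $E_\xi$. If $X=\emptyset$, call $E$ \emph{large} when it is nonempty. Otherwise call $E$ \emph{large} when $E_\xi$ is large for $\mu$ many $\xi$. A set that is not large is \emph{small}.
\end{Not}

\begin{Lem}\label{large}
\begin{enumerate}
\item The set $\mu^X$ is large. Subsets of small sets are small, and so are unions of at most $\lambda$ small sets.
\item If $R$ is an initial segment of $X$, then $E$ is large if and only if $\{r\in\mu^R: E_r\text{ is large}\}$ is large.
\item If $E$ is large and $P\subseteq X$, then $E|P=\{u|P:u\in E\}$ is large.
\item Every large set contains a strictly increasing map.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows by induction on $|X|$, since $\lambda\cdot\lambda<\mu$. Part (2) follows by induction on $|R|$.

For (3), use induction on $|X|$. If $\min X\notin P$, choose $\xi$ with $E_\xi$ large; then $E|P$ contains the large set $E_\xi|P$. If $\min X\in P$, then $(E|P)_\xi=E_\xi|(P\setminus\{\min X\})$, which is large whenever $E_\xi$ is.

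For (4), choose the values in order, each above the previous one, keeping the section large.
\end{proof}

\begin{Lem}\label{avoid}
If $E$ is large and $D:E\to[\mu]^{<\lambda}$, then $\{u\in E:\xi\notin D(u)\}$ is large for all but fewer than $\lambda$ ordinals $\xi<\mu$.
\end{Lem}
\begin{proof}
Suppose that $\lambda$ many $\xi$ give small sets. The union of these sets is small, so it omits some $u\in E$. Then $D(u)$ contains all of these $\xi$, contradicting $|D(u)|<\lambda$.
\end{proof}

\begin{Lem}\label{shuffle}
Let $X$ be the disjoint union of $P$ and $Q$. Let $E\subseteq\mu^P$ and $E'\subseteq\mu^Q$ be large, and let $D:E\to[\mu]^{<\lambda}$ and $D':E'\to[\mu]^{<\lambda}$. Then
\[H=\{v\cup w: v\in E,\ w\in E',\ D(v)\cap\ran w=\emptyset,\ D'(w)\cap\ran v=\emptyset\}\]
is a large subset of $\mu^X$.
\end{Lem}
\begin{proof}
We use induction on $|X|$; the case $X=\emptyset$ is clear. By symmetry assume that $x=\min X$ lies in $P$. By Lemma~\ref{avoid}, there are $\mu$ many $\xi$ for which both $E_\xi$ and $\{w\in E':\xi\notin D'(w)\}$ are large. For such a $\xi$, apply the induction hypothesis to these two sets and to the maps $v\mapsto D(\{(x,\xi)\}\cup v)$ and $D'$. The resulting large set is contained in $H_\xi$.
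\end{proof}

The second tool refines the iterated enumerations used to prove the negative half of Kuratowski's theorem, and again in \cite[Theorem 3.4]{AP}. We close off after each round of enumeration. This attaches to each free point a level that changes monotonically as the set grows.

\begin{Lem}\label{level}
Let $\kappa=\lambda^{+n}$. There are a monotone map $S:[\kappa]^{<\omega}\to[\kappa]^{<\lambda}$ and a function $\ell:[\kappa]^{<\omega}\times\kappa\to\{-1,0,\dots,n\}$ such that:
\begin{enumerate}
\item $\ell(A,y)=-1$ if and only if $y\in S(A)$;
\item if $A\subseteq B$, then $\ell(B,y)\le\ell(A,y)$;
\item if $\ell(C\cup\{y'\},y)=\ell(C\cup\{y\},y')$, then the common value is $-1$.
\end{enumerate}
\end{Lem}
\begin{proof}
We define monotone maps $T_{n+1},T_n,\dots,T_0$ on $[\kappa]^{<\omega}$, with $A\subseteq T_i(A)\subseteq\kappa$. For $i\ge1$ they will satisfy $|T_i(A)|\le\lambda^{+(i-1)}$ and
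\begin{equation}\label{idem}
T_i(B)\subseteq T_i(A)\quad\text{for every finite }B\subseteq T_i(A).
\end{equation}

Put $T_{n+1}(A)=\kappa$. Given $T_{i+1}$, fix for each set $W$ in its range a well-ordering $\le_W$ of $W$ of type at most $\lambda^{+i}$. The ordering depends only on the set $W$. Let $S_i(A)$ be the set of all $\xi$ such that, for some $C\subseteq A$ and $c\in C$, we have $\xi\in W$ and $\xi\le_W c$, where $W=T_{i+1}(C)$. Then $S_i$ is monotone, $A\subseteq S_i(A)\subseteq T_{i+1}(A)$, and $|S_i(A)|<\lambda^{+i}$.

If $i\ge1$, let $T_i(A)$ be the least set that contains $A$ and contains $S_i(B)$ for each of its finite subsets $B$. It has size at most $\lambda^{+(i-1)}$, and \eqref{idem} holds. If $i=0$, let $T_0=S_0$. In both cases $S_i(A)\subseteq T_i(A)\subseteq T_{i+1}(A)$, by \eqref{idem} for $T_{i+1}$.

Let $S=T_0$. Let $\ell(A,y)$ be the largest $i\le n$ with $y\notin T_i(A)$, or $-1$ if there is none. Clauses (1) and (2) are immediate.

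For (3), suppose the common value is $i\ge0$. Then $y\in T_{i+1}(C\cup\{y'\})$ and $y'\in T_{i+1}(C\cup\{y\})$. By \eqref{idem}, these two values of $T_{i+1}$ are the same set $W$. By symmetry assume $y\le_W y'$. Then $y\in S_i(C\cup\{y'\})\subseteq T_i(C\cup\{y'\})$, which contradicts $\ell(C\cup\{y'\},y)=i$.
\end{proof}

\section{Values of the Indices}\label{main}
\numberwithin{Thm}{subsection}

\subsection{Families without Cycles}

We show here that cycles are the only obstruction at a successor cardinal.

\begin{Thm}\label{one}
The following are equivalent.
\begin{enumerate}
\item $\F$ has no cycle.
\item $\lambda^+\to_\lambda\F$ for every infinite $\lambda$.
\item $\fr(\F)\le1$.
\item $\no(\F)\le1$.
\end{enumerate}
\end{Thm}
\begin{proof}
Clearly (2) implies (3). By Fact~\ref{apfact}, (3) implies (4), and by Lemma~\ref{noone}, (4) implies (1).

Assume (1). Let $\mu=\lambda^+$, and let $S:[\mu]^{<\omega}\to[\mu]^{<\lambda}$ be monotone. Order $X$ and enumerate $\F$ as in Fact~\ref{gamma}. List all the pointed sets $(A_j,y)$ so that $j$ never decreases along the list. We show by induction that, for each initial part of the list, the maps $u\in\mu^X$ that respect it form a large set. Then (2) follows from Lemma~\ref{large}(4).

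Let $(A_j,y)$ be the next entry, and let $E$ be the large set of maps that respect all earlier entries. The earlier entries involve only $A_1,\dots,A_j$. Call two distinct points \emph{neighbors} if both lie in some $A_i$ with $i\le j$. If $x$ has a neighbor below it, let $p(x)$ be the largest such neighbor. The \emph{ancestors} of $x$ are $x,p(x),p(p(x)),\dots$, as far as these are defined.

\smallskip
\emph{Claim 1. If $x<x'$ are neighbors, then $x$ is an ancestor of $x'$.}

We use induction on $x'$. If $x=p(x')$ there is nothing to prove, so suppose $x<p(x')$. Choose $i,i'\le j$ with $x,x'\in A_i$ and $p(x'),x'\in A_{i'}$. By $(\Gamma)$, the set $A_{\max(i,i')}$ contains both $x$ and $p(x')$. By induction, $x$ is an ancestor of $p(x')$.

\smallskip
Partition $X$ into the sets
\[R=\{x:x<y\},\qquad Q=\{x: y\text{ is an ancestor of }x\},\qquad P=X\setminus(R\cup Q).\]

\emph{Claim 2. $A_j\subseteq R\cup P$, and each $A_i$ with $i\le j$ is contained in $R\cup P$ or in $R\cup Q$.}

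By $(\Gamma)$, if $x\in A_j$ and $p(x)$ is defined, then $p(x)\in A_j$. Since $y\notin A_j$, the set $A_j$ misses $Q$. Now suppose that $A_i$ meets $Q$, and let $a=\max A_i$. By Claim 1, all points of $A_i$ are ancestors of $a$. Hence $y$ is an ancestor of $a$ too. Every ancestor of $a$ that is $\ge y$ then lies in $Q$, so $A_i\subseteq R\cup Q$.

\smallskip
Let $r\in\mu^R$ be such that $E_r$ is large. By Lemma~\ref{large}(3), the sets $E_r|P$ and $E_r|Q$ are large. Apply Lemma~\ref{shuffle} to them, using on both sides the map $v\mapsto S(\ran r\cup\ran v)$. We obtain a large set $H^r\subseteq\mu^{P\cup Q}$. Let $u=r\cup v\cup w$, where $v\cup w\in H^r$ with $v\in\mu^P$ and $w\in\mu^Q$.

If $A\subseteq R\cup P$ and $z\in Q$, then $S(u[A])\subseteq S(\ran r\cup\ran v)$, and the latter set misses $\ran w$. So $u$ respects $(A,z)$. In particular $u$ respects $(A_j,y)$.

Now let $(A_i,z)$ be an earlier entry, and suppose that $A_i\subseteq R\cup P$. We have just dealt with the case $z\in Q$. If $z\in R\cup P$, then $u$ respects $(A_i,z)$ because $r\cup v$ is the restriction of a member of $E$. The case $A_i\subseteq R\cup Q$ is symmetric, and by Claim 2 there are no other cases.

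By Lemma~\ref{large}(2), the set of $r$ with $E_r$ large is large. By the same lemma, so is the set of all the maps $u$ constructed above. This completes the induction.
\end{proof}

The theorem extends to arbitrary finite lists of freeness requirements.

\begin{Cor}\label{req}
Let $\PP$ be a set of pointed sets on $X$. The following are equivalent.
\begin{enumerate}
\item For every $\lambda$ and every $S:[\lambda^+]^{<\omega}\to[\lambda^+]^{<\lambda}$, some injection $u:X\to\lambda^+$ respects all members of $\PP$.
\item The same holds for $\lambda=\aleph_0$.
\item There is a family $\F$ on $X$ with no cycle such that, for each $(A,y)\in\PP$, some member of $\F$ contains $A$ and omits $y$.
\end{enumerate}
\end{Cor}
\begin{proof}
Theorem~\ref{one}, applied to monotone $S$, shows that (3) implies (1). Clearly (1) implies (2).

Assume (2). Todor\v{c}evi\'c \cite{To} constructed in ZFC a map $\rho:[\omega_1]^2\to\omega$ such that each \emph{ball} $B_k(\beta)=\{\beta\}\cup\{\alpha<\beta:\rho(\alpha,\beta)\le k\}$ is finite and, for $\alpha<\beta<\gamma$,
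\[\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},\qquad
\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}.\]
These inequalities give $B_k(\gamma)\cap(\beta+1)=B_k(\beta)$ whenever $\beta\in B_k(\gamma)$. So the balls containing $\beta$ have nested traces on $\beta+1$. By $(*)$, applied to the largest point of a supposed cycle, the family of balls has no cycle.

Let $S(A)$ be some ball containing $A$, and let $u$ be given by (2). The preimages of the balls under $u$ form the required family.
\end{proof}

\subsection{Failure of Equality}\label{fail}

We now build families with $\no\le2$ and arbitrarily large $\fr$. Each step joins copies of the previous family along the edges of a graph, in the manner of the classical constructions of sparse graphs of large chromatic number. By Lemma~\ref{level}, each step will use up one level.

\begin{Lem}\label{graph}
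For every finite nonempty set $\PP$ there is a finite triangle-free graph on a vertex set $V$, with edges labeled by members of $\PP$, that has the following property. For every $f:V\to\PP$, some edge $vw$ has label equal to both $f(v)$ and $f(w)$.
\end{Lem}
\begin{proof}
Let $t=|\PP|$. By a theorem of Erd\H{o}s and Hajnal \cite{EH}, there is a finite $2t$-uniform hypergraph of chromatic number greater than $t$ with no circuits of length $2$ or $3$. Inside each hyperedge choose a perfect matching, and label its $t$ edges bijectively by $\PP$.

Two hyperedges share at most one vertex, so no edge receives two labels. The edges of a triangle would come from three different hyperedges and give a circuit of length $3$. Finally, each $f$ is constant on some hyperedge, and that hyperedge contains an edge labeled by the constant value.
\end{proof}

\begin{Def}\label{construction}
We define finite sets $X_k$ and nonempty sets $\PP_k$ of pointed sets on $X_k$. Let $X_0=\{0\}$ and $\PP_0=\{(\emptyset,0)\}$.

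Given $X_k$ and $\PP_k$, take a graph on $V$ as in Lemma~\ref{graph} for $\PP_k$, and put $X_{k+1}=V\times X_k$. We call $\{v\}\times X_k$ \emph{copy $v$}. For an edge $vw$ with label $(A,y)$, let
\[Z_{vw}=\{v,w\}\times(A\cup\{y\}).\]
The set $\PP_{k+1}$ consists of the pointed sets
\[\bigl(Z_{vw}\setminus\{(v,y)\},\,(v,y)\bigr)\quad\text{and}\quad\bigl(Z_{vw}\setminus\{(w,y)\},\,(w,y)\bigr),\]
as $vw$ ranges over the edges.

Finally, $\F_k$ is the family of all sets $A$ and $A\cup\{y\}$ with $(A,y)\in\PP_k$.
\end{Def}

Thus each edge $vw$ contributes three members to $\F_{k+1}$, namely $Z_{vw}$, $Z_{vw}\setminus\{(v,y)\}$ and $Z_{vw}\setminus\{(w,y)\}$. They are the only members that can meet both copy $v$ and copy $w$. Their traces on copy $v$ are $\{v\}\times A$ and $\{v\}\times(A\cup\{y\})$. These two traces are comparable, and each is a copy of a member of $\F_k$.

\begin{Lem}\label{lower}
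Let $\kappa=\lambda^{+n}$, and let $S$ be as in Lemma~\ref{level}. If $k>n$, then no map $u:X_k\to\kappa$, injective or not, respects all members of $\PP_k$. In particular, $\fr(\F_k)\ge k$ for all $k$.
\end{Lem}
\begin{proof}
We show by induction on $k\ge0$ that for every $u:X_k\to\kappa$ there is $(A,y)\in\PP_k$ with
\[\ell(u[A],u(y))\le\max\{n-k,-1\}.\]
For $k>n$ this says that $u(y)\in S(u[A])$, as required. The case $k=0$ is trivial.

Let $u:X_{k+1}\to\kappa$. For each $v\in V$, let $f(v)\in\PP_k$ be a pointed set given by the induction hypothesis for the map $x\mapsto u(v,x)$. Choose an edge $vw$ whose label $(A,y)$ equals both $f(v)$ and $f(w)$. Put
\[C=u[\{v,w\}\times A],\qquad a=u(v,y),\qquad b=u(w,y).\]
The two members of $\PP_{k+1}$ that come from this edge are mapped by $u$ to $(C\cup\{b\},a)$ and $(C\cup\{a\},b)$. By Lemma~\ref{level}(2), both have level at most $\max\{n-k,-1\}$. By Lemma~\ref{level}(3), their levels are different or both equal to $-1$. So one of the two levels is at most $\max\{n-k-1,-1\}$.
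\end{proof}

\begin{Lem}\label{notwo}
Every nonempty $Y\subseteq X_k$ has a point whose link in $Y$, with respect to $\F_k$, has no cycle. Hence $\no(\F_k)\le2$.
\end{Lem}
\begin{proof}
This is clear for $k=0$. Let $Y\subseteq X_{k+1}$ be nonempty, and choose $v$ such that $Y_v=\{x:(v,x)\in Y\}$ is nonempty. By induction, some $x\in Y_v$ has a link in $Y_v$ with no cycle. Suppose that the link of $a=(v,x)$ in $Y$ has a cycle $C$.

Assume first that $C$ meets some copy $w\ne v$. By $(*)$, a point of $C$ in copy $w$ lies in two members of $\F_{k+1}$ that contain $a$ and have incomparable traces on $C$. Both must come from an edge $vw$, say with label $(A,y)$. Being incomparable, they are $Z_{vw}\setminus\{(v,y)\}$ and $Z_{vw}\setminus\{(w,y)\}$, and $(w,y)\in C$. But the only members that can contain both $a$ and $(w,y)$ are $Z_{vw}$ and $Z_{vw}\setminus\{(v,y)\}$, and these are comparable. This contradicts $(*)$ at the point $(w,y)$.

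So $C$ lies in copy $v$. Each member of $\F_{k+1}$ containing $a$ meets copy $v$ in a copy of a member of $\F_k$ containing $x$. Therefore $C$ gives a cycle in the link of $x$ in $Y_v$, a contradiction.

The last assertion follows from Lemma~\ref{noone}.
\end{proof}

\begin{Lem}\label{nothree}
$\F_k$ has no cycle of length three.
\end{Lem}
\begin{proof}
Again we use induction, the case $k=0$ being clear. Let $C$ be a cycle of length three in $\F_{k+1}$. Any two different copies that meet $C$ are adjacent, so at most two copies meet $C$, since the graph is triangle-free. If $C$ lies in one copy, it gives a cycle in $\F_k$. Otherwise $C=\{x_1,x_2,x_3\}$, with $x_1,x_2$ in some copy $v$ and $x_3$ in another copy $w$. The members with traces $\{x_1,x_3\}$ and $\{x_2,x_3\}$ then both come from the edge $vw$. So their traces on copy $v$ are comparable, which is absurd.
\end{proof}

\subsection{The Possible Pairs}

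Lemmas~\ref{lower} and \ref{notwo} already refute the equality $\fr=\no$. To obtain exact values, we remove points one at a time.

\begin{Lem}\label{step}
For every $x\in X$ we have $\fr(\F)\le\fr(\F|(X\setminus\{x\}))+1$.
\end{Lem}
\begin{proof}
Let $n=\fr(\F|(X\setminus\{x\}))$, and let $S$ be a monotone finite-valued map on $[\omega_{n+1}]^{<\omega}$. Choose $\xi\in\omega_{n+1}\setminus\omega_n$ outside all the sets $S(A)$ with $A\in[\omega_n]^{<\omega}$. Let $u:X\setminus\{x\}\to\omega_n$ be an injection given by the definition of $n$ for the map $A\mapsto S(A\cup\{\xi\})\cap\omega_n$. Extend it by $u(x)=\xi$. For $A\in\F$, the extension respects $(A,x)$ by the choice of $\xi$, and it respects every other $(A,y)$ by the choice of $u$ and monotonicity.
\end{proof}

\begin{Thm}\label{pairs}
The pairs of the form $(\no(\F),\fr(\F))$ are exactly $(0,0)$, $(1,1)$, and the pairs $(m,n)$ with $2\le m\le n<\omega$.
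\end{Thm}
\begin{proof}
By Fact~\ref{apfact} and Theorem~\ref{one}, the first two pairs occur, and no unlisted pair does.

Let $2\le m\le n$. Take a set $U$ of $m+1$ points disjoint from $X_n$, and let $\G$ consist of the members of $\F_n$ and all subsets of $U$.

We check that $\no(\G)\le m$. Let $Y\subseteq X_n\cup U$ be nonempty. If $Y$ meets $X_n$, then Lemma~\ref{notwo} gives a point whose link in $Y$ has no cycle, and so has index $\no$ at most $1\le m-1$. If $Y\subseteq U$, a suitable point exists by Fact~\ref{apfact}. Since $\no(\G|U)=m$, it follows that $\no(\G|W)=m$ whenever $U\subseteq W\subseteq X_n\cup U$.

Now $\fr(\G|U)=m$, while $\fr(\G)\ge n$ by Lemma~\ref{lower}. Add the points of $X_n$ to $U$ one at a time. By Lemma~\ref{step}, the value of $\fr$ rises by at most one at each step. So it equals $n$ for some intermediate set $W$.
\end{proof}

In particular, Problems 3 and 3.6 of \cite{AP} have negative answers in every model of ZFC.

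\subsection{The Kuratowski Index}

We recall the terminology needed for the applications to posets. For an element $x$ of a finite poset $P$, write $\dn x=\{z\in P:z\le x\}$.

\begin{Def}[{\cite{GW}}]
The relation $(\kappa,{<}\lambda)\leadsto P$ means that for every $S:[\kappa]^{<\omega}\to[\kappa]^{<\lambda}$ there is an injection $f:P\to\kappa$ with
\[S(f[\dn x])\cap f[\dn z]\subseteq f[\dn x]\quad\text{whenever }x\le z.\]
The \emph{Kuratowski index} $\kur(P)$ is $0$ if $P$ is an antichain. Otherwise it is the least $n\ge1$ such that $(\lambda^{+(n-1)},{<}\lambda)\leadsto P$ for all infinite $\lambda$.
\end{Def}

If $P$ has a largest element, then $(\kappa,{<}\lambda)\leadsto P$ is the relation $\kappa\to_\lambda\F_P$, where $\F_P=\{\dn x:x\in P\}$.

A \emph{crown} in $P$ consists of distinct elements $x_1,y_1,\dots,x_k,y_k$, with $k\ge3$, whose only strict comparabilities are $x_i<y_i$ and $x_{i+1}<y_i$, indices taken modulo $k$. A finite lattice is \emph{dismantlable} if it can be reduced to a point by deleting one element at a time, leaving a sublattice at each stage. A lattice has \emph{breadth at most two} if the join of any three elements is the join of two of them.

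\begin{Fact}[Kelly--Rival \cite{KR}]\label{kr}
A finite lattice is dismantlable if and only if it contains no crown.
\end{Fact}

\begin{Thm}\label{lattices}
\begin{enumerate}
\item A finite poset with a largest element has Kuratowski index at most two if and only if it contains no crown. In particular, a finite lattice has Kuratowski index at most two if and only if it is dismantlable.
\item For every $k\ge1$ there is a finite lattice $L_k$ of breadth two such that $(\lambda^{+(k-1)},{<}\lambda)\leadsto L_k$ fails for every infinite $\lambda$. Hence $\kur(L_k)>k$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) By Theorem~\ref{one} and Fact~\ref{kr}, it suffices to show that $P$ contains a crown if and only if $\F_P$ has a cycle. The lower elements of a crown form a cycle. Conversely, a cycle $x_1,\dots,x_k$ gives elements $y_1,\dots,y_k$ such that $x_j\le y_i$ exactly when $j\in\{i,i+1\}$. Since $k\ge3$, this forces the $x_j$ to be pairwise incomparable, and likewise the $y_i$. It also excludes $y_i\le x_j$. So these elements form a crown.

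(2) Let $L_k$ consist of $X_k$ and all intersections of members of $\F_k$, ordered by inclusion. Suppose that $C_1,C_2,C_3\in L_k$ and that none of them lies below the join of the other two. Choose $x_i\in C_i$ outside the join of the other two. Then some member of $\F_k$ contains that join and omits $x_i$. So $\{x_1,x_2,x_3\}$ is a cycle, contrary to Lemma~\ref{nothree}. Thus $L_k$ has breadth at most two. It is not a chain, so its breadth is two.

Let $\kappa=\lambda^{+(k-1)}$, and let $S$ be as in Lemma~\ref{level}. Suppose that $f:L_k\to\kappa$ is an injection witnessing $(\kappa,{<}\lambda)\leadsto L_k$ for this $S$. For $x\in X_k$, let $\bar x$ be the least member of $L_k$ containing $x$, and put $u(x)=f(\bar x)$. If $(A,y)\in\PP_k$, then $A\in L_k$, $u[A]\subseteq f[\dn A]$ and $\bar y\notin\dn A$. Hence $u(y)\notin S(f[\dn A])\supseteq S(u[A])$. So $u$ respects all members of $\PP_k$, contradicting Lemma~\ref{lower}.
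\end{proof}

\begin{Cor}\label{apps}
Theorem~\ref{one} has the following further consequences.
\begin{enumerate}
\item Problem 2 of \cite{AP} has a positive answer:
\[\fr(\{12,23,34,35,56,123,235,356,2356\})=1.\]
\item If a finite poset $P$ embeds in a product of $k$ dismantlable lattices and $l$ finite chains, then $\kur(P)\le2k+l$.
\item Whether a finite poset has Kuratowski index at most two is decidable, and the answer is the same in all models of ZFC.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) For each $x\le6$, the members containing $x$ have nested traces on $\{1,\dots,x\}$. By $(*)$ there is no cycle, and the family is not a chain.

(2) By \cite[Section 4]{GW}, the Kuratowski index is monotone under embeddings, subadditive on products of finite posets with a least element, and at most $1$ on finite chains. Now use Theorem~\ref{lattices}(1).

(3) Apply Corollary~\ref{req} to the pointed sets $(\dn x,y)$, where $y\not\le x$ and $x,y$ have a common upper bound. Condition (3) of that corollary is a finite one.
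\end{proof}

We have not computed $\fr$ for arbitrary families, and by \cite{KS} its value can depend on cardinal arithmetic. The following remains open.

\begin{question}
Is there an algorithm that computes $\fr(\F)$, provably from GCH, for every finite family $\F$? Is there one that decides whether $\fr(\F)\le2$?
\end{question}

\begin{thebibliography}{EHMR}

\bibitem[AF]{AF} R. P. Anstee and M. Farber, \emph{Characterizations of totally balanced matrices}, J. Algorithms 5 (1984), 215--230.

\bibitem[AM]{AM} A. Avil\'es and W. Marciszewski, \emph{Extension operators on balls and on spaces of finite sets}, Studia Math. 227 (2015), 165--182.

\bibitem[AP]{AP} A. Avil\'es and C. Pi\~na, \emph{Free sets for a set-mapping relative to a family of sets}, arXiv:1607.03291.

\bibitem[EH]{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

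\bibitem[EHMR]{EHMR} P. Erd\H{o}s, A. Hajnal, A. M\'at\'e and R. Rado, \emph{Combinatorial Set Theory: Partition Relations for Cardinals}, North-Holland, 1984.

\bibitem[GW]{GW} P. Gillibert and F. Wehrung, \emph{An infinite combinatorial statement with a poset parameter}, Combinatorica 31 (2011), 183--200.

\bibitem[HKS]{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods 6 (1985), 721--730.

\bibitem[KR]{KR} D. Kelly and I. Rival, \emph{Crowns, fences, and dismantlable lattices}, Canad. J. Math. 26 (1974), 1257--1271.

\bibitem[KS]{KS} P. Komj\'ath and S. Shelah, \emph{Two consistency results on set mappings}, J. Symbolic Logic 65 (2000), 333--338.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. 38 (1951), 14--17.

\bibitem[Lu]{Lu} A. Lubiw, \emph{Doubly lexical orderings of matrices}, SIAM J. Comput. 16 (1987), 854--879.

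\bibitem[MS]{MS} S. Mohsenipour and S. Shelah, \emph{Set mappings on 4-tuples}, arXiv:1510.02216.

\bibitem[Sh]{Sh} S. Shelah, \emph{Appendix: Vaught two-cardinal theorem revisited}, Ann. Math. Logic 14 (1978), 223--226.

\bibitem[To]{To} S. Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem[We]{We} F. Wehrung, \emph{Infinite combinatorial issues raised by lifting problems in universal algebra}, arXiv:1009.0949.

\end{thebibliography}

\end{document}
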